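# A short proof that congruence representations of SL₂(ℤ) are symmetrizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Wang and Wilson proved that every finite-dimensional congruence representation of $\mathrm{SL}_2(\mathbb Z)$ is equivalent to a unitary one with symmetric $S$-matrix and diagonal $T$-matrix. Their proof goes case by case through the Nobs–Wolfart classification of the irreducible representations of $\mathrm{SL}_2(\mathbb Z/p^k\mathbb Z)$. We give a proof of about one page, based on two identities between $2\times2$ matrices. It uses no classification and no Weil representations, and it treats all primes alike. It also extends to $\mathrm{SL}_2$ over any finite commutative principal ideal ring.

## 1. Introduction

All representations are complex and finite-dimensional. The group $\mathrm{SL}_2(\mathbb Z)$ is generated by
$$
s=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&1\end{pmatrix},
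$$
and it maps onto $G_n=\mathrm{SL}_2(\mathbb Z/n\mathbb Z)$ for every $n\ge1$. A representation of $\mathrm{SL}_2(\mathbb Z)$ is a *congruence representation* if it factors through some $G_n$. It is *symmetrizable* if it is equivalent to a unitary matrix representation $\rho$ with $\rho(s)$ symmetric and $\rho(t)$ diagonal.

**Theorem A** (Ng–Wang–Wilson [NWW]). *Every congruence representation of $\mathrm{SL}_2(\mathbb Z)$ is symmetrizable.*

The theorem is used to reconstruct modular data from representations [NRWW]. It fails without the congruence hypothesis, even for representations with finite image [NWW, §2.2].

### Previous work

The only earlier proof of Theorem A that I know is the original one. After reducing to prime-power level, it invokes the classification of Nobs and Wolfart [N, NW]. That classification builds every irreducible representation of $G_{p^k}$ from Weil representations of several families of quadratic modules. Symmetric bases are then constructed separately for the standard representations, for the unary representations, and for a table of special representations at $p=2$.

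For odd prime level, the theorem also follows from the computation of twisted Frobenius–Schur indicators of finite symplectic groups in [V].

### What is new

The contribution of this note is a proof that needs no description of the irreducible representations. A single eigenvector of $t$, whose eigenvalue has order equal to the level, produces a symmetric basis.

Besides linear algebra, we use two textbook facts about finite groups [S, §§1.3–1.4 and §3.2]:

- Every representation is unitarizable and is a direct sum of irreducible ones.
- Every irreducible representation of a direct product is a tensor product of irreducible representations of the factors.

The original proof needs both facts as well, before it turns to the classification. Section 2 contains our entire proof. Section 3 shows that the same argument gives a more general theorem.

### Sources of the ideas

Lemma 1 is an instance of Gelfand's trick, as used for Gelfand–Graev representations over finite fields [GG]. The related multiplicity-one theorem over finite quotients of discrete valuation rings is proved by other methods in [PS], following earlier work of Hill. We do not use that theorem.

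Using such an eigenvector (a Whittaker vector) to decide whether an invariant form is symmetric is an idea of Prasad [P]. The reduction to prime powers and the use of a basis fixed by an antilinear involution appear in [NWW]. Lemma 3 is an easy case of Wohlfahrt's level theorem [W]. All three lemmas are proved below.

## 2. Proof of Theorem A

For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of determinant one, put
$$
g^\sigma=\begin{pmatrix}a&-b\\-c&d\end{pmatrix},\qquad 
g'=(g^\sigma)^{-1}=\begin{pmatrix}d&b\\c&a\end{pmatrix}.
$$
The map $\sigma$ is conjugation by $\mathrm{diag}(1,-1)$, so it is an automorphism with $\sigma^2=1$. Note that $t^\sigma=t^{-1}$ and $s'=s$. Inner products are linear in the first variable.

**Lemma 1.** *Let $v$ be a vector in a unitary representation of $G_n$ such that $tv=\zeta v$, where $\zeta$ is a primitive $n$-th root of unity. Then $\varphi(g)=\langle gv,v\rangle$ satisfies $\varphi(g')=\varphi(g)$ for all $g\in G_n$.*

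*Proof.* For all $h\in G_n$ and $x\in\mathbb Z$ we have
$$
\varphi(t^xh)=\zeta^x\varphi(h)=\varphi(ht^x).
$$
There is nothing to prove if $\varphi(g)=\varphi(g')=0$. Since $g''=g$, we may therefore assume $\varphi(g)\neq0$. Represent the entries $a,b,c,d$ of $g$ by integers, and let $z=n/\gcd(c,n)$. Then $cz\equiv0\pmod n$, so in $G_n$
$$
t^{az}g=\begin{pmatrix}a&b+adz\\c&d\end{pmatrix}=g\,t^{dz}. \tag{1}
$$
Applying $\varphi$ gives $\zeta^{az}=\zeta^{dz}$. Since $\zeta$ is primitive, $\gcd(c,n)$ divides $d-a$. Hence there is an integer $x$ with $a+xc\equiv d\pmod n$, and then
$$
t^xg=\begin{pmatrix}d&b+xd\\c&d\end{pmatrix}=g'\,t^x. \tag{2}
$$
Applying $\varphi$ gives $\varphi(g)=\varphi(g')$. ∎

**Lemma 2.** *Let $(\rho,V)$ be an irreducible unitary representation of $G_n$ in which $t$ has an eigenvalue of order $n$. Then $V$ has an orthonormal basis in which $\rho(t)$ is diagonal and $\rho(g)^{\mathsf T}=\rho(g')$ for all $g$. In particular, $\rho(s)$ is symmetric in this basis.*

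*Proof.* Let $v\ne0$ be an eigenvector for that eigenvalue, and let $\varphi$ be as in Lemma 1. Unitarity and Lemma 1 give $\varphi(g^\sigma)=\overline{\varphi(g')}=\overline{\varphi(g)}$. Replacing $g$ by $h^{-1}g$, we obtain
$$
\langle g^\sigma v,h^\sigma v\rangle=\overline{\langle gv,hv\rangle}\qquad(g,h\in G_n). \tag{3}
$$
The vectors $gv$ span $V$ by irreducibility. Define
$$
J\Big(\sum_g \alpha_g\,gv\Big)=\sum_g\overline{\alpha_g}\;g^\sigma v\qquad(\alpha_g\in\mathbb C).
$$
By (3) the two sums have the same norm, so $J$ is a well-defined antilinear map $V\to V$. From the definition and (3),
$$
J^2=1,\qquad J\rho(g)J=\rho(g^\sigma),\qquad \langle Jw_1,Jw_2\rangle=\overline{\langle w_1,w_2\rangle}.
$$

If $tw=\lambda w$, then $tJw=Jt^{-1}w=J(\bar\lambda w)=\lambda Jw$. So $J$ preserves each eigenspace $E$ of $t$. Thus $E=E^J\oplus iE^J$, where $E^J$ is the real subspace of vectors fixed by $J$. The inner product is real on $E^J$, and an orthonormal basis of $E^J$ over $\mathbb R$ is an orthonormal basis of $E$ over $\mathbb C$.

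Together these bases form an orthonormal basis of $V$ in which $\rho(t)$ is diagonal and $J$ is complex conjugation of coordinates. In this basis $\overline{\rho(g)}=\rho(g^\sigma)$. Taking inverses gives $\rho(g)^{\mathsf T}=\rho(g')$. ∎

**Lemma 3.** *Let $n=p^k$ with $p$ prime and $k\ge1$, and let $m=n/p$. The kernel of $G_n\to G_m$ is generated by conjugates of $t^m$.*

*Proof.* Put $\ell=sts^{-1}=\begin{pmatrix}1&0\\-1&1\end{pmatrix}$. Since $s=t\ell t$, the elements $t$ and $\ell$ generate $G_n$. This settles the case $k=1$.

If $k\ge2$, then $m^2\equiv0\pmod n$. So the kernel consists of the matrices $1+mX$ with $X\in M_2(\mathbb F_p)$ of trace zero, and multiplying such matrices adds the $X$'s. The conjugates of $t^m$ by $1$, $s$ and $\ell$ correspond to
$$
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
\begin{pmatrix}0&0\\-1&0\end{pmatrix},\quad
\begin{pmatrix}1&1\\-1&-1\end{pmatrix}. \tag{4}
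$$
These generate the additive group of trace-zero matrices. ∎

**Proof of Theorem A.** Direct sums and Kronecker products preserve unitary, symmetric and diagonal matrices, so direct sums and tensor products preserve symmetrizability. By the Chinese remainder theorem, each $G_N$ is a direct product of groups $G_{p^k}$. By the two textbook facts, it therefore suffices to treat an irreducible unitary representation $\rho$ of $G_n$ with $n=p^k$.

Choose $k$ minimal. If $k=0$, then $\rho$ is trivial. Otherwise $\rho$ does not factor through $G_{n/p}$, so $\rho(t)^{n/p}\neq1$ by Lemma 3. Since $\rho(t)$ is diagonalizable and $\rho(t)^n=1$, it has an eigenvalue $\zeta$ with $\zeta^n=1$ and $\zeta^{n/p}\ne1$. This eigenvalue has order $n$, and Lemma 2 applies. ∎

## 3. The same proof over other rings

This section is not needed for Theorem A. For $x$ in a commutative ring, write $u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$.

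**Theorem B.** *Let $R$ be a finite commutative principal ideal ring. Every representation of $\mathrm{SL}_2(R)$ is equivalent to a unitary matrix representation $\rho$ such that $\rho(u(x))$ is diagonal for all $x\in R$ and $\rho(g)^{\mathsf T}=\rho(g')$ for all $g$. In particular, $\rho(s)$ is symmetric.*

The quotient of a Dedekind domain by a nonzero ideal is a principal ideal ring. So Theorem B covers the congruence representations of $\mathrm{SL}_2(\mathcal O_K)$ for every number field $K$, and those of $\mathrm{SL}_2(\mathbb F_q[X])$ for every $q$.

*Proof.* The ring $R$ is a product of local principal ideal rings. As before, we may assume that $R$ is local and nonzero, and that $\rho$ is irreducible and unitary and does not factor through $\mathrm{SL}_2$ of a proper quotient of $R$. The ideals of $R$ then form a chain
$$
R\supsetneq(\pi)\supsetneq\dots\supsetneq(\pi^k)=0,
$$
and $\mathrm{Ann}(\pi^j)=(\pi^{k-j})$. In particular, $\mathrm{Ann}(\mathrm{Ann}(c))=(c)$ for every $c\in R$. Let $I=(\pi^{k-1})$ be the smallest nonzero ideal. We check the analogues of the three lemmas.

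*Analogue of Lemma 3.* The kernel of the surjection $\mathrm{SL}_2(R)\to\mathrm{SL}_2(R/I)$ is generated by conjugates of the elements $u(y)$ with $y\in I$. For $k=1$ this holds because elementary matrices generate $\mathrm{SL}_2$ of a field. For $k\ge2$ we have $I^2=0$, and the proof of Lemma 3 applies with the matrices (4) multiplied by elements of $I$.

Hence $u(I)$ acts nontrivially. So there are a vector $v\neq0$ and an additive character $\psi$ of $R$, nontrivial on $I$, such that $u(x)v=\psi(x)v$ for all $x\in R$. The character $\psi$ is then nontrivial on every nonzero ideal.

*Analogue of Lemma 1.* Let $\varphi(g)=\langle gv,v\rangle$. To prove $\varphi(g')=\varphi(g)$, we may again assume $\varphi(g)\ne0$. Identity (1) becomes $u(az)g=g\,u(dz)$, valid for every $z\in\mathrm{Ann}(c)$. Applying $\varphi$ shows that $\psi$ is trivial on the ideal $(d-a)\mathrm{Ann}(c)$, so this ideal is zero. Therefore $d-a=xc$ for some $x\in R$. Identity (2) becomes $u(x)g=g'u(x)$, which gives $\varphi(g')=\varphi(g)$.

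*Analogue of Lemma 2.* Define $J$ by the same formula. Since $u(x)^\sigma=u(x)^{-1}$ for all $x$, the map $J$ preserves each joint eigenspace of the abelian group $u(R)$. An orthonormal basis of $J$-fixed vectors in each joint eigenspace gives the required basis. ∎
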